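\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\disc}{disc}
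\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Autgr}{\Aut_{\mathrm{gr}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{\textbf{Discriminants determine PI Artin--Schelter regular algebras
up to finitely many choices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A$ be a noetherian PI Artin--Schelter regular algebra of any global
dimension, over an algebraically closed field of characteristic zero. We prove
an analogue of Hermite's theorem: only finitely many such algebras have a given
discriminant over a graded polynomial ring, and their number is bounded
independently of the discriminant. Hence the graded center $Z$ and the
ramification divisor $\Delta$ determine $A$ up to finitely many choices, and
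$Z$ alone does so among Calabi--Yau algebras. It follows that the graded
automorphism groups of $A$ and of $(Z,\Delta)$ differ only by the ozone group
and a finite index, and that $A$ is a skew polynomial ring exactly when it has a
monomial discriminant. We also show that $(Z,\Delta)$ decides whether $A$ has
nonzero locally nilpotent derivations and non-affine automorphisms, which gives
the exact criterion in a question of Chan, Gaddis, Won and Zhang. The quantum
Heisenberg algebra $\mathcal H_{p,q}$ has them precisely when the order of one
of $p,q$ divides the order of the other.
\end{abstract}

\section{Introduction}

Stafford and Zhang \cite{SZ} proved that a noetherian PI Artin--Schelter (AS)
regular algebra $A$ is a domain and a maximal order, finite over its center $Z$.
Much of the later work on these algebras studies $A$ through $Z$. Ceken,
Palmieri, Wang and Zhang \cite{CPWZ} used the discriminant of $A$ over a central
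subring to compute automorphism groups, and Bell and Zhang \cite{BZ} applied it
to the cancellation problem. Chan, Gaddis, Won and Zhang \cite{CGWZ1,CGWZ2}
introduced the ozone group $\Oz(A)$ of automorphisms that are trivial on $Z$.
They showed that it is finite, and Liu, Wu and Zhu \cite{LWZ} that it is
abelian. G\'omez, Su\'arez and Venegas \cite{GSV} then determined $Z$ and
$\Oz(A)$ for all noetherian PI graded down-up algebras.

These results pass information from the algebra to its center. This paper goes
in the opposite direction. We ask how much of $A$ can be recovered from the
center, and which symmetries of the center come from $A$. The center alone is
not enough, since infinitely many graded Clifford algebras have the same
polynomial center (Example~\ref{ex:clifford}). We show that, up to a finite
ambiguity, the only missing datum is a divisor.

We say \emph{regular} for noetherian, PI and AS regular, with no restriction on
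the dimension or on the degrees of the generators. Such an algebra is a finite
free module over a central graded polynomial subalgebra $R$. We then call it a
\emph{regular $R$-algebra}, and its discriminant $\disc(A/R)$ is a homogeneous
polynomial, defined up to a nonzero scalar. A height one prime $\fp$ of $Z$ is
\emph{ramified} if $A_\fp$ is not Azumaya, and $\Delta=\Delta(A)$ denotes the
finite set of ramified primes.

\begin{theoremA}
Let $R$ be a polynomial ring in finitely many variables of positive degrees, and
let $Z$ be a graded commutative algebra.
\begin{enumerate}[\rm (i)]
\item There is a number $c(R)$ such that, for every $f\in R$, there are at most
$c(R)$ isomorphism classes of regular $R$-algebras with discriminant $f$
{\rm(Theorem~\ref{thm:hermite})}.
\item For every finite set $\Delta$ of primes of $Z$, only finitely many regular
algebras have center $Z$ and are unramified outside $\Delta$
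{\rm(Theorem~\ref{thm:center})}.
\item Only finitely many Calabi--Yau regular algebras have center $Z$. In
particular, only finitely many have center $Z$ and trivial ozone group
{\rm(Corollary~\ref{cor:CY})}.
\end{enumerate}
\end{theoremA}

Write $\Autgr(Z,\Delta)$ for the group of graded automorphisms of $Z$ that
permute the primes in $\Delta$.

\begin{theoremB}
Let $A$ be a regular algebra with center $Z$ and ramification $\Delta$.
\begin{enumerate}[\rm (i)]
\item In the exact sequence
$1\to\Oz(A)\to\Autgr(A)\to\Autgr(Z,\Delta)$ the last map has image of finite
index. So it is an isogeny on identity components
{\rm(Theorem~\ref{thm:lifting})}.
\item Every homogeneous derivation of $Z$ of degree at most zero that preserves
the primes in $\Delta$ extends to $A$ {\rm(Corollary~\ref{cor:der})}.
\item $A$ is a skew polynomial ring if and only if $\disc(A/R)$ is a monomial
for some $R$, if and only if the graded pair $(Z,\Delta)$ is toric
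{\rm(Theorem~\ref{thm:toric})}.
\end{enumerate}
\end{theoremB}

\begin{theoremC}
For a regular algebra $A$ of global dimension at least two, the following are
equivalent {\rm(Theorem~\ref{thm:dichotomy})}.
\begin{enumerate}[\rm (i)]
\item No nonzero locally nilpotent derivation of $Z$ preserves every prime in
$\Delta$.
\item $A$ has no nonzero locally nilpotent derivation.
\item $\Aut(A)$ stabilizes a finite-dimensional generating subspace of $A$.
\end{enumerate}
If $A$ is generated in degree one, they hold if and only if every automorphism
is affine, if and only if every automorphism is graded.
\end{theoremC}

Theorem~A(i) is modeled on Hermite's theorem that there are finitely many number
fields of a given discriminant. The closest earlier results are uniqueness
theorems for orders in a fixed central simple algebra. Auslander and Goldman
\cite[Theorem~4.4]{AG1} treated matrix algebras over regular local rings, and
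Ramras \cite{Ramras} treated dimension two. Chan and Ingalls
\cite[Section~8]{CI} recently proved that a local Cohen--Macaulay maximal order
of global dimension three is Morita equivalent to every other Cohen--Macaulay
maximal order in its quotient ring. In these arguments two orders are connected
by a reflexive module $M$, a depth count gives $\Ext^1(M,M)=0$, and this forces
$M$ to be projective. For noncommutative orders the last step uses that the
dimension is at most three. We keep the depth count, which also appears in
\cite{IR}, and do without the last step. Rigid modules are countable in number,
the Hilbert series of $A$ confines it to a bounded family, and a constructible
set with countably many orbits has finitely many. The use of parameter spaces to
count rigid graded modules is due, in the commutative setting, to Dao and
Shipman \cite{DS}.

Theorem~A falls short of uniqueness. Some ambiguity is unavoidable, because
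different division rings can share a discriminant (Example~\ref{ex:planes}). But
we do not decide whether two regular algebras of dimension at least four with
the same center and the same quotient division ring are isomorphic. Nor is our
constant $c(R)$ explicit.

Finiteness is nevertheless enough for Theorem~B, since a connected group acts
trivially on a finite set. Theorem~B(iii) complements the characterization of
skew polynomial rings by the order of the ozone group in
\cite[Theorem~F]{CGWZ2}. Its hypothesis mentions only commutative data.

Theorem~C says that the discriminant method loses nothing. The implication
(i)$\Rightarrow$(ii) is the principle behind \cite{CPWZ,BZ}, and we prove its
converse. The step from (ii) to (iii) adapts the argument of Arzhantsev and
Gaifullin \cite{ArG} for rigid affine varieties. Chan, Gaddis, Won and Zhang
asked whether a regular algebra generated in degree one, whose center is a
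polynomial ring with no generator of degree one, has only affine automorphisms,
and whether it has no nonzero locally nilpotent derivation
\cite[Question~6.2(5)]{CGWZ1}. Counterexamples to both parts were given in
\cite[Section~6.3]{GSV}. We show that the two parts always have the same answer,
and that the discriminant polynomial decides it (Corollary~\ref{cor:question}).
For down-up algebras the counterexamples of \cite{GSV} belong to a larger
family, which we determine completely (Theorem~\ref{thm:downup}).

Section~\ref{sec:orders} gathers the facts about orders that we need.
Theorem~A is proved in Section~\ref{sec:finite}, and Theorems~B and~C in
Section~\ref{sec:aut}. Section~\ref{sec:questions} contains the applications.
The ground field $\K$ is always algebraically closed of characteristic zero.

\section{Regular algebras versus maximal orders}\label{sec:orders}

Algebras are connected graded unless we localize them, and isomorphisms of
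graded objects preserve degrees. For a regular algebra $A$ with center $Z$ we
put $K=\Frac(Z)$ and $Q_A=A\otimes_ZK$. We rely on two known theorems.

\begin{theorem}[{Stafford--Zhang \cite{SZ}}]\label{thm:SZ}
Let $A$ be a connected graded noetherian PI algebra of finite global dimension
$d$. Then $A$ is AS regular of GK dimension $d$. It is a domain, a maximal order
in its quotient division ring $Q_A$, and a finite module over its center, which
is a normal affine domain.
\end{theorem}

\begin{theorem}[{Chan--Gaddis--Won--Zhang
\cite[Lemma~1.9, Theorems~1.11 and~3.12]{CGWZ2}}]\label{thm:ozone}
The ozone group of a regular algebra is finite and consists of graded
automorphisms. If it is trivial, the algebra is Calabi--Yau.
\end{theorem}

Let $R=\K[y_1,\dots,y_d]$ with $\deg y_i>0$. A \emph{regular $R$-algebra} is a
regular algebra $A$ together with a graded embedding $R\to Z$ that makes $A$ a
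finite $R$-module. By Noether normalization, every regular algebra is a regular
$R$-algebra for some $R$.

\begin{lemma}\label{lem:free}
Let $A$ be a regular $R$-algebra.
\begin{enumerate}[\rm (i)]
\item $A$ is a graded free $R$-module.
\item Up to a shift, the bimodule $\Hom_R(A,R)$ is $A$ twisted by its Nakayama
automorphism.
\item Let $M$ be a finitely generated left $A$-module and $\fq$ a prime of $R$.
If $M_\fq$ is free over $R_\fq$, then it is projective over $A_\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Graded local cohomology over $A$ can be computed over $R$
\cite[Theorem~8.3]{AZ}. As $A$ is AS regular, $H^i_{\mathfrak m}(A)=0$ for
$i\neq d$, so $A$ is a maximal Cohen--Macaulay $R$-module. This gives~(i). By
local duality over $R$, the graded dual of $H^d_{\mathfrak m}(A)$ is a shift of
$\Hom_R(A,R)$. It is also a shift of $A$ twisted by the Nakayama automorphism
\cite{VdB}, \cite[Section~3]{RRZ}, and (ii) follows. By (i) and (ii),
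\[
\Ext^i_A(M,A)\cong\Ext^i_A\bigl(M,\Hom_R(A,R)\bigr)\cong\Ext^i_R(M,R).
\]
So in (iii) the module $M_\fq$ has finite projective dimension and
$\Ext^i_{A_\fq}(M_\fq,A_\fq)=0$ for all $i>0$. Such a module is projective.
\end{proof}

For $a\in A$ let $\tr(a)\in R$ be the trace of left multiplication by $a$. If
$e_1,\dots,e_r$ is a homogeneous $R$-basis of $A$, the \emph{discriminant} is
\[
\disc(A/R)=\det\bigl(\tr(e_ie_j)\bigr).
\]
It is homogeneous of degree $2\sum\deg e_i$, and a change of basis multiplies it
by a nonzero scalar. All equalities of discriminants are meant up to such a
scalar.

\begin{lemma}\label{lem:disc}
Let $A$ be a regular $R$-algebra and $\fq$ a prime of $R$. Then
$\disc(A/R)\notin\fq$ if and only if $A_\fq$ is Azumaya over $Z_\fq$ and $Z_\fq$
is \'etale over $R_\fq$. In particular $\disc(A/R)\neq0$.
\end{lemma}

\begin{proof}
In characteristic zero a finite-dimensional algebra is separable exactly when
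its trace form is nondegenerate. Separability of a finite algebra over a local
ring can be tested on the closed fiber. Hence $\disc(A/R)\notin\fq$ if and only
if $A_\fq$ is separable over $R_\fq$. This means that $A_\fq$ is separable over
its center and that the center is separable over $R_\fq$
\cite[Theorem~2.3]{AG2}. In that case $Z_\fq$ is a direct summand of $A_\fq$, so
it is free over $R_\fq$, hence \'etale. For the last claim take $\fq=0$.
\end{proof}

Every ramified prime contains $\disc(A/R)$, so $\Delta(A)$ is finite. It is
permuted by $\Aut(A)$. The groups $\K$ and $\K^\times$ are divisible, so their
actions on a finite set are trivial. In particular the ramified primes are
graded.

\begin{lemma}\label{lem:CY}
If a regular algebra $A$ is Calabi--Yau, then $\Delta(A)=\emptyset$.
\end{lemma}

\begin{proof}
Choose $R$, let $\fp$ be a height one prime of $Z$, and put
$\omega=\Hom_R(Z,R)$. Then $\Hom_R(A,R)=\Hom_Z(A,\omega)$, and
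$\omega_\fp\cong Z_\fp$ because $Z_\fp$ is a discrete valuation ring. By
Lemma~\ref{lem:free}(ii), $\Hom_{Z_\fp}(A_\fp,Z_\fp)$ is freely generated over
$A_\fp$ by a form $\tau$ with $\tau(ab)=\tau(ba)$. On the central simple algebra
$Q_A$ such a form is a multiple $c\Trd$ of the reduced trace, with $c\in K$.
Evaluating at $1$ gives $c\in Z_\fp$. Since $\Trd(A_\fp)\subseteq Z_\fp$, the
form $\Trd$ is an $A_\fp$-multiple of $\tau$, and so
$c^{-1}\in A_\fp\cap K=Z_\fp$. Thus the trace form of $A_\fp$ over $Z_\fp$ is
perfect, and $A_\fp$ is separable over its center.
\end{proof}

\section{The finiteness theorem}\label{sec:finite}

We fix $R=\K[y_1,\dots,y_d]$ for the first three subsections.

\subsection{Rigid modules}

A finitely generated graded left $A$-module $M$ is \emph{rigid} if
$\Ext^1_A(M,M)=0$. The first lemma is the depth count of Auslander and Goldman
\cite[Section~4]{AG1}.

\begin{lemma}\label{lem:rigid}
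Let $A$ be a regular $R$-algebra and $M$ a finitely generated graded left
$A$-module. If $M$ is reflexive over $R$ and $\End_A(M)$ is free over $R$, then
$M$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $E=\Ext^1_A(M,M)$ is nonzero, and let $\fq\subset R$ be a minimal
prime of its support. At primes of height at most two the reflexive module $M$
is free over $R$, hence projective over $A$ by Lemma~\ref{lem:free}(iii). So
$\fq$ has height at least three. An exact sequence $0\to N\to A^r\to M\to0$
gives exact sequences
\[
0\to\End_A(M)\to M^r\to C\to0,\qquad 0\to C\to\Hom_A(N,M)\to E\to0 .
\]
Localize at $\fq$. Then $\End_A(M)$ has depth at least three and $M$ has depth
at least two, so $C$ has depth at least two. The module $\Hom_A(N,M)$ is
torsion-free, so its depth is at least one. Therefore $E_\fq$ has positive
depth. This is impossible, as $E_\fq$ is nonzero of finite length.
\end{proof}

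\begin{lemma}\label{lem:countable}
A regular algebra $A$ has only countably many rigid modules, up to isomorphism.
\end{lemma}

\begin{proof}
There are countably many pairs $(F_1,F_0)$ of finitely generated graded free
$A$-modules. Fix one, and let $\mathcal M$ be the cokernel of the universal
degree zero map $F_1\to F_0$ over the affine space $\Hom_A(F_1,F_0)_0$. As $A$
is finite over its center, generic flatness divides this space into finitely
many irreducible affine locally closed subvarieties $Y$ such that
$\mathcal M|_Y$ is flat over $Y$. Each graded piece of $\mathcal M|_Y$ is then a
vector bundle on $Y$, and the fibers $M_y$ have a common Hilbert function. We
claim that if $M_y$ is rigid, then $M_{y'}\cong M_y$ for all $y'$ in a
neighborhood of $y$ in $Y$. Since $Y$ is irreducible, it then carries at most
one rigid module, and the lemma follows.

Let $P_\bullet\to M_y$ be a finite graded free resolution. Then
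$C^\bullet=\Hom_A(P_\bullet,\mathcal M|_Y)_0$ is a bounded complex of vector
bundles whose fiber at $y$ computes $\Ext^\bullet_A(M_y,M_y)_0$. Over the local
ring at $y$ it is the sum of a contractible complex and a complex whose
differentials vanish at $y$. By rigidity, the second summand is zero in
degree one. So the identity of $M_y$ lifts to a cocycle near $y$, that is, to a
map $M_y\otimes\mathcal O_Y\to\mathcal M|_Y$. By Nakayama's lemma, applied in the
finitely many degrees of the generators, this map is onto near $y$. The Hilbert
functions agree, so it is bijective on the nearby fibers.
\end{proof}

\subsection{Comparing two regular algebras}

\begin{lemma}\label{lem:bimodule}
Let $A$ and $B$ be regular $R$-algebras with the same graded center $Z$. If
$Q_A$ and $Q_B$ have the same class in $\Br(K)$, then there is a rigid
$A$-module $M$ such that $B^{\op}\cong\End_A(M)$ as graded $Z$-algebras.
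\end{lemma}

\begin{proof}
The division algebras $Q_A$ and $Q_B$ have the same degree $n$, and
$Q_A\otimes_KQ_B^{\op}\cong M_{n^2}(K)$. Let $K^h$ be obtained from $Z$ by
inverting the nonzero homogeneous elements, so that every graded $K^h$-module is
free. Put $\Lambda=A\otimes_ZB^{\op}\otimes_ZK^h$, and let $V$ be a nonzero
graded left ideal of $\Lambda$ of least rank over $K^h$.

The module $V$ has no nonzero proper graded submodule. So the nonzero
homogeneous elements of the $\Z$-graded ring $\End_\Lambda(V)$ are invertible,
and this ring is a domain. Its central localization
$\End_{\Lambda\otimes K}(V\otimes K)$ is a domain as well. As $\Lambda\otimes K$
is a matrix algebra, $V\otimes K$ must be its simple module. Thus $V\otimes K$
is a $(Q_A,Q_B)$-bimodule of dimension one on each side.

Take a homogeneous $0\neq v\in V$, and let $M\subset V\otimes K$ be the
reflexive hull over $R$ of $AvB$. It is a graded $(A,B)$-bimodule, finite over
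$Z$, and it spans $V\otimes K$. Hence $\End_A(M)$ is a $Z$-order in
$\End_{Q_A}(V\otimes K)=Q_B^{\op}$ containing $B^{\op}$. Since $B$ is a maximal
order, $\End_A(M)=B^{\op}$. This is a free $R$-module, so $M$ is rigid by
Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proposition}\label{prop:countable}
For each $f\in R$ there are only countably many regular $R$-algebras with
discriminant $f$, up to isomorphism.
\end{proposition}

\begin{proof}
We may assume $f\neq0$. Let $B$ be such an algebra, with center $Z$. By
Lemma~\ref{lem:disc}, $W=\Spec Z_f$ is a connected finite \'etale cover of
$\Spec R_f$, and $B_f$ is an Azumaya algebra on $W$.

The \'etale fundamental group of $\Spec R_f$ is topologically finitely generated
\cite[Expos\'e~II, Th\'eor\`eme~2.3.1]{SGA7}, so there are countably many
possibilities for $W$. The cover determines $Z$, which is the integral closure
of $R$ in the function field of $W$. It also determines the grading of $Z$,
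because the Euler derivation of $R$ has a unique extension to that field. We may
therefore fix the graded $R$-algebra $Z$.

The class of $B_f$ in $\Br(W)$ is torsion. For each $n$, the $n$-torsion of
$\Br(W)$ is a subquotient of the finite group
$H^2_{\text{\'et}}(W,\mu_n)$, by the Kummer sequence \cite{Milne}. So countably
many classes occur, and we may fix one of them, together with one regular
$R$-algebra $A$ representing it. By Lemma~\ref{lem:bimodule}, every other
representative is $\End_A(M)^{\op}$ for a rigid $A$-module $M$. Now apply
Lemma~\ref{lem:countable}.
\end{proof}

\subsection{From countable to finite}

\begin{lemma}\label{lem:bounded}
Up to isomorphism, only finitely many graded $R$-modules underlie regular
$R$-algebras. In particular, the degrees of their discriminants are bounded.
\end{lemma}

\begin{proof}
Let $A$ have the homogeneous basis $e_1,\dots,e_r$, and put
$h(s)=\sum_is^{\deg e_i}$. The trivial module has a finite free resolution, so
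the Hilbert series of $A$ is $1/P(s)$ for some $P\in\Z[s]$. Therefore
\[
h(s)\,P(s)=\prod_{i=1}^d\bigl(1-s^{\deg y_i}\bigr).
\]
The right side has finitely many divisors in $\Z[s]$, and $h$ determines the
graded module.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $\K$ be uncountable. If a constructible set is covered by countably many
constructible sets, then finitely many of them cover it.
\end{lemma}

\begin{proof}
We may assume that the set is an irreducible variety. Its closed points are not
covered by countably many proper closed subsets. So one member of the cover is
dense, and contains a nonempty open set. Conclude by induction on the dimension.
\end{proof}

\begin{theorem}\label{thm:hermite}
There is a number $c(R)$ such that, for every $f\in R$, there are at most $c(R)$
isomorphism classes of regular $R$-algebras with discriminant $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounded} we may fix the underlying graded free module $F$. It
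is nonnegatively graded, and $F_0$ is spanned by one basis vector $1$. The
associative $R$-bilinear products on $F$ of degree zero with unit $1$ form a
closed subvariety $X$ of the finite-dimensional space
$\Hom_R(F\otimes_RF,F)_0$. Write $A_x$ for the algebra given by $x\in X$. Let $G$
be the algebraic group of degree zero $R$-linear automorphisms of $F$ that fix
$1$. Its orbits on $X$ are the isomorphism classes of these graded $R$-algebras.

Every $A_x$ is connected graded, noetherian and PI, of GK dimension $d$. By
Theorem~\ref{thm:SZ}, it is regular if and only if
$\Tor^{A_x}_{d+1}(\K,\K)=0$. This defines an open subset $\Sigma\subseteq X$.
Indeed, the universal algebra $\mathcal A=F\otimes\mathcal O(X)$ is noetherian,
so $\mathcal O(X)=\mathcal A/\mathcal A_{>0}$ has a resolution $P_\bullet$ by
finitely generated free $\mathcal A$-modules. All these modules are flat over
$\mathcal O(X)$, so $P_\bullet$ specializes to a resolution of $\K$ over each
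$A_x$. Hence $\Tor^{A_x}(\K,\K)$ is the homology of the fiber at $x$ of the
complex of vector bundles $\mathcal O(X)\otimes_{\mathcal A}P_\bullet$, and its
vanishing in a given degree is an open condition.

Computed in a fixed basis of $F$, the discriminant is a morphism from $X$ to one
graded piece $R_e$ of $R$. So for $f\in R_e$ the set
\[
\Sigma_f=\{x\in\Sigma:\disc(A_x/R)\in\K^\times f\}
\]
is constructible and $G$-stable.

Assume for now that $\K$ is uncountable. By Proposition~\ref{prop:countable},
$\Sigma_f$ is a countable union of orbits. Orbits are constructible, so by
Lemma~\ref{lem:baire} it is a finite union. Next let $U_N\subseteq R_e$ be the
set of those $f$ for which $\Sigma_f$ has at most $N$ orbits. Its complement is
the projection of the constructible set of tuples $(f,x_0,\dots,x_N)$ with the
$x_i$ in distinct orbits of $\Sigma_f$. So $U_N$ is constructible, by
Chevalley's theorem. We have just shown that the increasing sets $U_N$ cover
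$R_e$, and Lemma~\ref{lem:baire} gives $U_N=R_e$ for some $N$.

For arbitrary $\K$, extend scalars to an uncountable algebraically closed field
$\Omega$. This preserves regularity and discriminants. Two points of $X(\K)$ in
the same $G(\Omega)$-orbit lie in the same $G(\K)$-orbit, by the
Nullstellensatz. So the bound for $\Omega$ is also a bound for $\K$.
\end{proof}

\subsection{Algebras with a given center}

A \emph{regular algebra with center $Z$} is a regular algebra together with a
graded isomorphism from $Z$ onto its center. Two of them are isomorphic if they
are so as graded $Z$-algebras.

\begin{theorem}\label{thm:center}
Let $Z$ be a graded commutative algebra and $\Delta$ a finite set of primes of
$Z$. Up to isomorphism, there are only finitely many regular algebras $A$ with
center $Z$ and $\Delta(A)\subseteq\Delta$.
\end{theorem}

\begin{proof}
We may assume that there is one, so that $Z$ is a normal affine domain, and that
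the primes in $\Delta$ are graded of height one. Choose a graded Noether
normalization $R\subseteq Z$. Choose a nonzero homogeneous $g\in R$ that lies in
every prime of $\Delta$ and is such that $Z_g$ is \'etale over $R_g$.

Let $A$ be one of the algebras in question. If a height one prime $\fq$ of $R$
does not contain $g$, then the primes of $Z$ above it are unramified, and
$\disc(A/R)\notin\fq$ by Lemma~\ref{lem:disc}. So $\disc(A/R)$ divides a power of
$g$. Its degree is bounded by Lemma~\ref{lem:bounded}, which leaves finitely
many possibilities for it. By Theorem~\ref{thm:hermite} there are finitely many
possibilities for the $R$-algebra $A$. Each admits finitely many $R$-linear
identifications of its center with $Z$, because $\Aut_R(Z)$ is finite.
\end{proof}

\begin{corollary}\label{cor:CY}
A graded commutative algebra is the center of only finitely many Calabi--Yau
regular algebras, and of only finitely many regular algebras with trivial ozone
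group.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:CY} and Theorem~\ref{thm:ozone}, this is the case
$\Delta=\emptyset$ of Theorem~\ref{thm:center}.
\end{proof}

Two examples show that none of the data can be omitted, and that finiteness
cannot be replaced by uniqueness.

\begin{example}\label{ex:clifford}
Let $M_1,\dots,M_4$ be symmetric $4\times4$ matrices whose quadrics have no
common zero in $\mathbb P^3$, and let $R=\K[y_1,\dots,y_4]$ with $\deg y_l=2$.
The graded Clifford algebra over $R$ with generators $x_1,\dots,x_4$ and
relations $x_ix_j+x_jx_i=\sum_l(M_l)_{ij}y_l$ is regular \cite{LB}. Its center is
$R$, since its generic fiber is the Clifford algebra of a nondegenerate form of
even rank. Its quadratic relations determine the span of the $M_l$ up to a
change of variables. These spans fill an open subset of a Grassmannian of
dimension $24$, while $\dim\mathrm{PGL}_4=15$. So infinitely many regular
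algebras have center $R$.
\end{example}

\begin{example}\label{ex:planes}
Let $q$ have order $n\geq3$. The quantum plane $\K_q[x,y]$ has center
$\K[x^n,y^n]$, and the ramified primes are $(x^n)$ and $(y^n)$. As $q$ varies
over the primitive $n$-th roots of unity we obtain $\varphi(n)/2$ nonisomorphic
algebras with the same graded center and the same discriminant. As $n$ varies we
obtain infinitely many with the same ungraded pair $(Z,\Delta)$.
\end{example}

\section{The automorphism group}\label{sec:aut}

In this section $A$ is a regular algebra of global dimension $d$, with center
$Z$, and $\Delta=\Delta(A)$. The groups $\Autgr(A)$ and $\Autgr(Z,\Delta)$ are
linear algebraic groups, since the algebras are finitely generated.

\subsection{Lifting from the center}

\begin{theorem}\label{thm:lifting}
\leavevmode
\begin{enumerate}[\rm (i)]
\item The restriction map $\rho:\Autgr(A)\to\Autgr(Z,\Delta)$ has kernel
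$\Oz(A)$ and image of finite index. It induces an isogeny of identity
components.
\item Let $A$ be a regular $R$-algebra, and let $H$ be the group of graded
automorphisms of $R$ that multiply $\disc(A/R)$ by a scalar. The elements of $H$
that extend to graded automorphisms of $A$ form a closed subgroup of finite
index.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The kernel is $\Oz(A)$, which is finite, by Theorem~\ref{thm:ozone}. The
group $\Autgr(Z,\Delta)$ acts on the set of isomorphism classes of regular
algebras with center $Z$ and ramification $\Delta$, by changing the
identification of the center with $Z$. An element fixes the class of $A$ exactly
when it extends to a graded automorphism of $A$. The set is finite by
Theorem~\ref{thm:center}, so the image of $\rho$ has finite index. The image of a
homomorphism of algebraic groups is closed, and a closed subgroup of finite
index contains the identity component.

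(ii) In the same way, $H$ acts on the finite set of regular $R$-algebras with
discriminant $\disc(A/R)$. The stabilizer of $A$ is the image of the algebraic
group $\{\sigma\in\Autgr(A):\sigma(R)=R\}$.
\end{proof}

The index need not be one. In Example~\ref{ex:planes}, the exchange of $x^n$ and
$y^n$ does not extend.

\begin{corollary}\label{cor:der}
Let $\partial$ be a homogeneous derivation of $Z$ of degree at most zero with
$\partial(\fp)\subseteq\fp$ for all $\fp\in\Delta$. Then $\partial$ extends to a
homogeneous derivation of $A$ of the same degree.
\end{corollary}

\begin{proof}
In degree zero, $\partial$ belongs to the Lie algebra of $\Autgr(Z,\Delta)$, and
the differential of $\rho$ is onto by Theorem~\ref{thm:lifting}(i).

Suppose that $\partial$ has degree $-j<0$. Give a central variable $t$ degree
$j$. Then $A[t]$ is regular with center $Z[t]$, and its ramified primes are the
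$\fp Z[t]$ with $\fp\in\Delta$. By the first case, $t\partial$ extends to a
derivation of $A[t]$. This derivation kills $t$, so it induces a derivation of
$A=A[t]/(t-1)$ that extends $\partial$. Take its homogeneous component of degree
$-j$.
\end{proof}

\begin{corollary}
Suppose that $Z=Z_0[w]$ as graded algebras, and that every ramified prime is
extended from $Z_0$. Then $A=A'[w]$ for a graded subalgebra $A'$.
\end{corollary}

\begin{proof}
The derivation $\partial/\partial w$ extends to a homogeneous derivation $\delta$
of $A$ of negative degree, which is therefore locally nilpotent. Since $w$ is
central and $\delta(w)=1$, Taylor's formula gives $A=(\ker\delta)[w]$.
\end{proof}

\subsection{Recognizing skew polynomial rings}

A \emph{skew polynomial ring} has homogeneous generators $x_1,\dots,x_d$ of
positive degrees and defining relations $x_jx_i=q_{ij}x_ix_j$, with
$q_{ij}\in\K^\times$. We call $(Z,\Delta)$ \emph{toric} if $\Autgr(Z,\Delta)$
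contains a torus of dimension $d$.

\begin{theorem}\label{thm:toric}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $A$ is a skew polynomial ring.
\item $A$ is a regular $R$-algebra for some $R=\K[y_1,\dots,y_d]$, and
$\disc(A/R)$ is a monomial in the $y_i$.
\item $(Z,\Delta)$ is toric.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). As $A$ is PI, the $q_{ij}$ are roots of unity, and the elements
$y_i=x_i^N$ are central for some $N$. The discriminant over $\K[y_1,\dots,y_d]$
is homogeneous for the $\Z^d$-grading, so it is a monomial. The diagonal torus
acts on $Z$ with finite kernel. This proves (ii) and (iii).

Assume (ii) or (iii), and put $C=R$ or $C=Z$ accordingly. A torus $T$ of
dimension $d$ acts faithfully on $C$ and preserves the discriminant up to
scalars, or the ramification. It has a dense orbit in $\Spec C$, so
$\Frac(C)^T=\K$. By Theorem~\ref{thm:lifting}, $T$ is the image of a closed
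subgroup of $\Autgr(A)$, and hence of a torus $T'\subseteq\Autgr(A)$.

An element of $Q_A$ fixed by $T'$ has a minimal polynomial over $\Frac(C)$ with
coefficients in $\Frac(C)^T=\K$. As $Q_A$ is a division ring, that element is a
scalar. Applying this to $a^{-1}b$, for nonzero $a,b\in A$ of the same weight,
shows that the weight spaces of $T'$ in $A$ have dimension one. In particular
each lies in one graded piece of $A$.

Let $S$ be the monoid of weights that occur, and $\Gamma$ the group it
generates. Inverting the nonzero weight vectors, which are normal, gives a
twisted group algebra $\K^\sigma[\Gamma]$, and $A=\K^\sigma[S]$. Twisting by the
cocycle $\sigma$ is an equivalence between the categories of $\Gamma$-graded
modules over $A$ and over the commutative algebra $\K[S]$ \cite{Zhang}. So the
trivial module of the connected graded algebra $\K[S]$ has a finite free
resolution, and $\K[S]$ is a polynomial ring. Hence $S\cong\mathbb N^d$, and $A$
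is a skew polynomial ring.
\end{proof}

\subsection{Locally nilpotent derivations}

We recall the standard facts \cite[Chapter~1]{Fr}. Let $\delta$ be a locally
nilpotent derivation of a domain, not necessarily commutative. For $a\neq0$ put
$\deg_\delta a=\max\{i:\delta^i(a)\neq0\}$. The Leibniz rule gives
$\deg_\delta(ab)=\deg_\delta a+\deg_\delta b$. Consequently
\begin{align}
\delta(ab)=0,\ ab\neq0\ &\Longrightarrow\ \delta(a)=\delta(b)=0,
\label{eq:closed}\\
\delta(a)\in aA\ &\Longrightarrow\ \delta(a)=0.
\label{eq:principal}
\end{align}
If $\partial\neq0$ is a locally nilpotent derivation of a commutative domain $Z$,
with kernel $Z^\partial$, and $K_0=\Frac(Z^\partial)$, then
$Z\otimes_{Z^\partial}K_0=K_0[s]$ is a polynomial ring in one variable.

\begin{proposition}\label{prop:LND}
$A$ has a nonzero locally nilpotent derivation if and only if $Z$ has a nonzero
locally nilpotent derivation that preserves every prime in $\Delta$.
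\end{proposition}

\begin{proof}
Let $\delta\neq0$ be a locally nilpotent derivation of $A$. The automorphisms
$\exp(\lambda\delta)$, $\lambda\in\K$, fix each element of the finite set
$\Delta$, so $\delta|_Z$ preserves these primes. If $\delta|_Z$ were zero, the
automorphisms would form an infinite subgroup of $\Oz(A)$, contrary to
Theorem~\ref{thm:ozone}.

Conversely, let $\partial$ be such a derivation of $Z$. Applying $\partial$
repeatedly to a nonzero element of a prime $\fp\in\Delta$ produces a nonzero
element of $\fp\cap Z^\partial$. So no ramified prime survives in the
localization $K_0[s]$ of $Z$, and $A'=A\otimes_{Z^\partial}K_0$ is an Azumaya
algebra over $K_0[s]$.

Since $K_0$ is perfect, $\Br(K_0)\to\Br(K_0[s])$ is an isomorphism
\cite[Theorem~7.5]{AG2}. So there are a central division $K_0$-algebra $D$ and a
finitely generated projective right $D[s]$-module $P$ such that
$A'\cong\End_{D[s]}(P)$ as $K_0[s]$-algebras. The ring $D[s]$ is a principal
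ideal domain, so $P$ is free, and its rank is one because $A'$ is a domain. Thus
$A'\cong D[s]$.

The derivation $d/ds$ of $D[s]$ is nonzero, locally nilpotent and $K_0$-linear.
As $A$ is finitely generated, there is $0\neq g\in Z^\partial$ such that
$g\,d/ds$ maps $A$ into $A$. This is the required derivation.
\end{proof}

The next proof follows \cite{ArG}. The observation on extreme homogeneous
components goes back to Flenner and Zaidenberg \cite{FZ}.

\begin{proposition}\label{prop:algebraic}
If $A$ has no nonzero locally nilpotent derivation, then $\Aut(A)$ stabilizes a
finite-dimensional graded subspace $V$ that generates $A$. If $A$ is generated
in degree one, we can take $V=A_1$.
\end{proposition}

\begin{proof}
Let $\delta$ be a locally finite derivation of $A$. It is a finite sum of
homogeneous components. A component of negative degree is locally nilpotent, and
so is zero. If the top component $\delta_b$ had degree $b>0$, then for
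homogeneous $a$ the element $\delta_b^i(a)$ would be the component of
$\delta^i(a)$ in degree $\deg a+ib$. By local finiteness it would vanish for
large $i$, and $\delta_b$ would be locally nilpotent. So $\delta$ has degree
zero.

Let $\lambda\subseteq\Autgr(A)$ be the one-dimensional torus defined by the
grading. Apply the above to the conjugates of the Euler derivation. It shows that
every conjugate of $\lambda$ in $\Aut(A)$ commutes with $\lambda$, and so lies in
$\Autgr(A)$. Conjugating again, we see that any two conjugates commute. They
therefore generate a torus $T\subseteq\Autgr(A)$, which is normal in $\Aut(A)$.

Hence $\Aut(A)$ permutes the weight spaces of $T$ in $A$. Each of them lies in
one graded piece, since $\lambda\subseteq T$, and $A^T=\K$. So the ideal $A_+$,
being the sum of the other weight spaces, is stable. Let $V$ be the sum of the
weight spaces in $A_+$ that are not contained in $A_+^2$. It is
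finite-dimensional and stable, and it maps onto $A_+/A_+^2$. If $A$ is generated
in degree one, then $A_+^2=A_{\geq2}$ and $V=A_1$.
\end{proof}

When $A$ is generated in degree one, an automorphism is \emph{affine} if it
preserves $\K\oplus A_1$.

\begin{theorem}\label{thm:dichotomy}
If $d\geq2$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item No nonzero locally nilpotent derivation of $Z$ preserves every prime in
$\Delta$.
\item $A$ has no nonzero locally nilpotent derivation.
\item $\Aut(A)$ stabilizes a finite-dimensional generating subspace of $A$.
\end{enumerate}
If $A$ is generated in degree one, they are also equivalent to:
\begin{enumerate}
\item[\rm (iv)] Every automorphism of $A$ is affine.
\item[\rm (v)] Every automorphism of $A$ is graded.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:LND} gives (i)$\Leftrightarrow$(ii), and
Proposition~\ref{prop:algebraic} shows that (ii) implies (iii) and (v). Clearly
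(v)$\Rightarrow$(iv)$\Rightarrow$(iii). It remains to prove
(iii)$\Rightarrow$(ii).

Let $\delta\neq0$ be locally nilpotent. Its kernel in $Z$ has transcendence
degree at least $d-1\geq1$, so it contains some $g\notin\K$. Choose $a\in A$ with
$\deg_\delta a=1$. Each $g^i\delta$ is a locally nilpotent derivation, and
\[
\exp(g^i\delta)(a)=a+g^i\delta(a).
\]
These elements have unbounded degree. But under (iii) the orbit of every element
of $A$ spans a finite-dimensional space.
\end{proof}

In case (iii), $\Aut(A)$ is the stabilizer in $\mathrm{GL}(V)$ of the relations
among the generators $V$, so it is a linear algebraic group.

\section{Applications to a question of Chan, Gaddis, Won and Zhang}
\label{sec:questions}

\subsection{Algebras with regular center}

If $Z$ is a polynomial ring we may take $R=Z$. Theorem~A then says that the
weights of $Z$ and the single polynomial $\disc(A/Z)$ determine $A$ up to
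finitely many choices. The same polynomial decides both parts of
\cite[Question~6.2(5)]{CGWZ1}.

\begin{corollary}\label{cor:question}
Let $A$ be a regular algebra of global dimension at least two, generated in
degree one, whose center $Z$ is a polynomial ring. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every automorphism of $A$ is affine.
\item $A$ has no nonzero locally nilpotent derivation.
\item No nonzero locally nilpotent derivation of $Z$ kills $\disc(A/Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:disc}, the ramified primes are generated by the irreducible
factors of $\disc(A/Z)$. By \eqref{eq:closed} and \eqref{eq:principal}, a locally
nilpotent derivation of $Z$ preserves all of them exactly when it kills
$\disc(A/Z)$. Apply Theorem~\ref{thm:dichotomy}.
\end{proof}

\subsection{Down-up algebras}

Let $p,q$ be roots of unity with $pq\neq1$, of orders $m$ and $n$, and let
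\[
\mathcal H_{p,q}=\K\langle x,y,z\rangle/(zx-p^{-1}xz,\ zy-pyz,\ yx-qxy-z),
\]
with $\deg x=\deg y=1$. We use the following facts, all recorded in
\cite[Sections~2--4]{GSV}. These algebras are the noetherian PI graded down-up
algebras, and $\mathcal H_{p,q}\cong\mathcal H_{q^{-1},p^{-1}}$. The elements $z$
and $\theta=z+(q-p^{-1})xy$ are normal. The PI degree is
$\ell=\operatorname{lcm}(m,n)$, a result of Bera, Mandal and Nandy. The Nakayama
automorphism multiplies $x$ by $pq^{-1}$ and $y$ by $p^{-1}q$. Locally nilpotent
derivations are constructed in \cite[Section~6.3]{GSV} when $m=1$ or $n=1$.

\begin{theorem}\label{thm:downup}
\leavevmode
\begin{enumerate}[\rm (i)]
\item If $m\mid n$ or $n\mid m$, then $\mathcal H_{p,q}$ has nonzero locally
nilpotent derivations and non-affine automorphisms.
\item Otherwise it has neither, and
$\Aut(\mathcal H_{p,q})\cong(\K^\times)^2$, acting diagonally on $x$ and $y$.
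\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\mathcal H_{p,q}$.

(i) By symmetry assume $n\mid m$, and choose $a\geq0$ with $p^{-a}=q$. Set
\[
\delta(x)=\delta(z)=0,\qquad \delta(y)=x^{m-1}z^a .
\]
The first relation is clearly respected. For the other two,
\begin{align*}
z\,\delta(y)-p\,\delta(y)\,z&=\bigl(p^{1-m}-p\bigr)x^{m-1}z^{a+1}=0,\\
\delta(y)\,x-q\,x\,\delta(y)&=\bigl(p^{-a}-q\bigr)x^{m}z^{a}=0 .
\end{align*}
So $\delta$ is a nonzero derivation. It is locally nilpotent because $\delta^2$
kills the generators. Theorem~\ref{thm:dichotomy} provides non-affine
automorphisms.

(ii) The quotients $A/zA$ and $A/\theta A$ are quantum planes, of PI degrees $n$
and $m$. Both numbers are smaller than $\ell$. Every prime quotient of an Azumaya
algebra of degree $\ell$ has PI degree $\ell$, so the height one primes $zA$ and
$\theta A$ lie over ramified primes of $Z$.

Let $\delta$ be a locally nilpotent derivation. Only finitely many primes of $A$
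lie over $\Delta$, so the automorphisms $\exp(\lambda\delta)$ fix each of them.
Hence $\delta(z)\in zA$ and $\delta(\theta)\in\theta A$, and
$\delta(z)=\delta(\theta)=0$ by \eqref{eq:principal}. Then $\delta(xy)=0$,
because $q\neq p^{-1}$. By \eqref{eq:closed}, $\delta=0$.

By Theorem~\ref{thm:dichotomy} every automorphism is graded, so it commutes with
the Nakayama automorphism \cite[Theorem~3.11]{RRZ}. If $p=\pm q$, then one of
$m,n$ divides the other. So here $pq^{-1}\neq p^{-1}q$, and every automorphism is
diagonal on $x$ and $y$. Conversely, all diagonal maps are automorphisms.
\end{proof}

\begin{remark}
Part (i) covers every Calabi--Yau member $\mathcal H_{q,q}$ of the family, and
also $\mathcal H_{\zeta_5,\zeta_5^2}$, whose center is not Gorenstein
\cite{GSV}. So the existence of non-affine automorphisms does not depend on the
center being regular. In case (ii), $\mathcal H_{p,q}$ is cancellative, since an
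affine domain of finite GK dimension with no nonzero locally nilpotent
derivation is cancellative \cite[Section~3]{BZ}.
\end{remark}

\end{document}
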